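\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\av}{\bar v}

\title{Exact Individual and Group Envy-Freeness up to One Good\\ for Two Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to agents with additive valuations who are partitioned into groups. The goal is an allocation that is envy-free up to one good between individuals (i-EF1) and weighted envy-free up to one good between groups (g-WEF1). Here a group is weighted by its size and judges the goods of another group by the average valuation of its members. Scarlett, Teh, and Zick~\cite{STZ} achieved both properties when the members of each group have the same valuation. For general additive valuations they achieved the group property only within a factor of $1/3$, leaving open whether any loss is necessary.

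We show that no loss is necessary for two groups: for arbitrary group sizes and arbitrary additive valuations, an i-EF1 and g-WEF1 allocation exists and can be computed in polynomial time. The same holds for any number of groups if, in all groups but one, the members agree on a ranking of the goods. For the remaining instances the exact question stays open. There we raise the factor to $1/2$, and to $1-\varepsilon$ if the groups have comparable sizes and logarithmically many goods may be removed.
\end{abstract}

\section{Introduction}\label{sec:int}

Fair division asks how resources should be shared among people who value them differently. Its best-known criterion is \emph{envy-freeness}, under which nobody would rather have the share of somebody else. When goods cannot be split, envy may be unavoidable. The standard substitute is \emph{envy-freeness up to one good} (EF1), which tolerates envy that vanishes once a single good is taken out of the envied bundle~\cite{Budish,LMMS}. For additive valuations, letting the agents pick goods in turn yields an EF1 allocation~\cite{CKMPSW}.

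In many applications the recipients belong to groups, as employees belong to departments and students to degree programs. Fairness between individuals then does little for fairness between groups. Each member of one group may be behind by one good, so that the group as a whole is behind by as many goods as it has members. A natural requirement at the group level is \emph{weighted} EF1~\cite{CISZ}, with the size of a group as its weight. It allows only one good to be removed from the holdings of an entire group.

Scarlett, Teh, and Zick~\cite{STZ} initiated the study of allocations that meet both requirements, which they call i-EF1 and g-WEF1. They showed that the two are compatible when all members of a group share one valuation. When members disagree, a group compares the total utility of its members with the value of another group's goods under its average valuation. For this general case they gave an algorithm that is i-EF1 and satisfies the group inequality within a factor of $1/3$. To our knowledge, it was not known whether the inequality can be satisfied exactly, even for two groups.

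\subsection{Related Work}

\paragraph{Fairness at two levels}
Besides the results above, Scarlett et al.~\cite{STZ} strengthened the individual guarantee to envy-freeness up to any good when all agents have the same valuation. Lucet et al.~\cite{LBBM} extended the results for common valuations to tree-shaped hierarchies. Their \emph{agnostic} notion generalizes the comparison by average valuations. They showed that it can be unattainable in their model, which allows arbitrary trees and weights. Wang et al.~\cite{WLWCL} combined individual EF1 with a balance condition between groups that is measured by the valuation of a central allocator, for several restricted classes of valuations.

\paragraph{Other notions of group fairness}
Conitzer et al.~\cite{CFSV} and Aziz and Rey~\cite{AR} compare arbitrary subsets of agents, and allow one good per agent to be disregarded. Aleksandrov and Walsh~\cite{AW} define group envy through arithmetic means. Benabbou et al.~\cite{BCEZ} consider fixed groups whose members receive at most one good each, and let a group evaluate a bundle by an optimal matching. A separate line of work treats groups whose members consume their bundle jointly~\cite{KSV}.

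\subsection{Our Contributions}

Our main result settles the question for two groups.

\begin{theorem}\label{thm:two}
For two groups of arbitrary sizes and arbitrary additive valuations, an i-EF1 and g-WEF1 allocation exists and can be computed in polynomial time.
\end{theorem}

Call a group \emph{aligned} if its members agree on a ranking of the goods. Their numerical values may differ, and different groups may have different rankings. Our second result contains the theorem of~\cite{STZ} for groups with common valuations as a special case.

\begin{theorem}\label{thm:aligned}
For any number of groups, of which at most one is not aligned, an i-EF1 and g-WEF1 allocation exists and can be computed in polynomial time.
\end{theorem}

We do not settle the exact question when there are at least three groups and at least two of them are not aligned. For such instances we improve the factor $1/3$ in two ways. Below, $k$ is the number of groups and $m$ the number of goods. Group $p$ has size $w_p$, goods $B_p$, total utility $U_p$, and average valuation $\av_p$.

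\begin{theorem}\label{thm:general}
Consider any number of groups with arbitrary additive valuations.
\begin{enumerate}
\item[(a)] An i-EF1 and $\frac12$-g-WEF1 allocation can be computed in polynomial time.
\item[(b)] Let $0<\varepsilon\le 1/2$ and $\Lambda=\varepsilon^{-1}\ln(2k^2m^2)$. There is an i-EF1 allocation in which, for all groups $p\ne q$, some set $S\subseteq B_q$ of at most $\lceil 2\Lambda\max\{1,w_q/w_p\}\rceil$ goods satisfies
\[
\frac{U_p}{w_p}\ \ge\ (1-\varepsilon)\,\frac{\av_p(B_q\setminus S)}{w_q}.
\]
A randomized polynomial-time algorithm finds such an allocation with probability at least $1/2$.
\end{enumerate}
\end{theorem}

Part (a) is a sharper analysis of the algorithm of~\cite{STZ}. That algorithm does not achieve exact g-WEF1 even for two groups (Example~\ref{ex:greedy}).

\subsection{Our Techniques}

As in~\cite{STZ}, we allocate in rounds that give each agent one good, and the groups take turns according to the weighted picking sequence of Chakraborty et al.~\cite{CISZ}. The two requirements suggest different picks. For the group property, a group should take the good of highest average value. For the individual property, no agent should end a round preferring a leftover good to the one she received.

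We first let the groups pick by average value, and then repair the result for the individuals. Each leftover good is offered to a group, which recomputes a maximum-weight matching between its members and its goods and releases the unmatched good. This is deferred acceptance~\cite{GS,KC} with the goods proposing.

A released good may have high average value, so the repair could create envy between groups. The key point is that a group cannot be hurt by a good that it has itself turned down. By linear programming duality, its matching is worth at least as much as its original picks, even after any number of them are replaced by copies of rejected goods. With two groups, every good that one group acquires during the repair was either picked by nobody or rejected by the other group. This gives Theorem~\ref{thm:two}.

With more groups, a released good can set off a chain of displacements. For Theorem~\ref{thm:aligned}, we show each displaced good to the one unaligned group before it moves on. That group can accept the good without being unfair to the others, because throughout the chain it has an early turn filled by a good that no other group wants.

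\subsection{Organization}
Section~\ref{sec:pre} gives the model and two facts about matchings. Section~\ref{sec:alg} describes the algorithms, and Section~\ref{sec:ana} proves Theorems~\ref{thm:two} and~\ref{thm:aligned}. Section~\ref{sec:con} discusses what remains open. Theorem~\ref{thm:general} is proved in Appendix~\ref{ap:general}.

\section{Preliminaries}\label{sec:pre}

\paragraph{The model}
A set $N$ of $n$ agents is partitioned into nonempty groups $T_1,\dots,T_k$, and $w_p=|T_p|$. There is a set $M$ of $m\ge1$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$. An \emph{allocation} is a partition $(A_i)_{i\in N}$ of $M$. For each group $p$ we write
\[
B_p=\bigcup_{i\in T_p}A_i,\qquad U_p=\sum_{i\in T_p}v_i(A_i),\qquad \av_p=\frac1{w_p}\sum_{i\in T_p}v_i .
\]
Group $p$ is \emph{aligned} if there is a strict total order $\succ_p$ on $M$ such that $g\succ_p h$ implies $v_i(g)\ge v_i(h)$ for all $i\in T_p$. If such an order exists, sorting the goods by $\av_p$ produces one.

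\paragraph{Fairness notions}
An allocation is \emph{i-EF1} if for all agents $i,j$, in the same group or not, there is $S\subseteq A_j$ with $|S|\le1$ and $v_i(A_i)\ge v_i(A_j\setminus S)$. For $0<\gamma\le1$, it is \emph{$\gamma$-g-WEF1} if for all groups $p\neq q$ there is $S\subseteq B_q$ with $|S|\le 1$ and
\[
\frac{U_p}{w_p}\ \ge\ \gamma\cdot\frac{\av_p(B_q\setminus S)}{w_q}.
\]
For $\gamma=1$ we say \emph{g-WEF1}. In~\cite{STZ} this notion is called \emph{ex-ante} g-WEF1, since $\av_p(S)$ is the expected utility of group $p$ when each good of $S$ goes to a uniformly random member. The allocation itself is deterministic.

\begin{example}\label{ex:greedy}\upshape
In the algorithm of~\cite{STZ}, a group gives its turn to the member who can obtain the highest value, among those not yet served in the round. Take two groups of five agents and ten goods $c_1,c_2,e_1,\dots,e_8$. Every agent values each $c_j$ at $10$. Two members of $T_1$ value each $e_j$ at $11$, and all other agents value it at $0$. Group $1$ spends its first two turns on goods $e_j$, while group $2$ takes $c_1$ and $c_2$. Hence $U_1=22$, whereas $\av_1(B_2\setminus\{g\})\ge 10+3\cdot 4.4=23.2$ for every $g$.
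\end{example}

\paragraph{Matchings}
Let $O$ be a set of at least $w_p$ goods. A \emph{matching of $p$ into $O$} is an injection $\mu\colon T_p\to O$. It is \emph{optimal for $O$} if it maximizes the weight $\sum_{i\in T_p}v_i(\mu(i))$. An optimal matching can be computed in polynomial time.

\begin{lemma}\label{lem:avg}
Let $\mu$ be a matching of $p$ that is optimal for $O$, and let $H=\mu(T_p)$.
\begin{enumerate}
\item[(i)] $v_i(\mu(i))\ge v_i(g)$ for all $i\in T_p$ and $g\in O\setminus H$.
\item[(ii)] If $g_1,\dots,g_{w_p}$ is a list of goods of $O$ in which no good of $H$ is repeated, then
\[
\sum_{i\in T_p}v_i(\mu(i))\ \ge\ \sum_{s=1}^{w_p}\av_p(g_s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, giving $g$ to $i$ would increase the weight.

For (ii), duality for the assignment problem gives numbers $a_i$ for $i\in T_p$ and $y_g\ge0$ for $g\in O$ such that $v_i(g)\le a_i+y_g$ for all $i$ and $g$, and $\sum_i a_i+\sum_g y_g$ equals the weight of $\mu$. By complementary slackness, $y_g=0$ for $g\notin H$. Averaging over $i$ gives $\av_p(g)\le \frac1{w_p}\sum_i a_i+y_g$. Therefore
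\[
\sum_s\av_p(g_s)\le\sum_i a_i+\sum_s y_{g_s}\le \sum_i a_i+\sum_{g\in O}y_g,
\]
where the last step holds because only goods with $y_g=0$ are repeated.
\end{proof}

The next lemma is a form of the well-known substitutability of goods in the assignment problem~\cite{Shapley}.

\begin{lemma}\label{lem:subst}
Let $\mu$ be optimal for $O$, let $H=\mu(T_p)$, and let $g\notin O$. Every matching that is optimal for $H\cup\{g\}$ is optimal for $O\cup\{g\}$.
\end{lemma}

\begin{proof}
Among the optimal matchings for $O\cup\{g\}$, let $\mu'$ agree with $\mu$ on as many agents as possible. It suffices to show that $\mu'$ uses no good $h\in O\setminus H$.

Such a good would be an end of an alternating path in the symmetric difference of $\mu$ and $\mu'$. Both matchings cover all agents, so the path ends at a good, and all its goods other than $h$ lie in $H$. Switching $\mu$ along the path gives a matching into $O$. Hence the $\mu$-edges of the path weigh at least as much as its $\mu'$-edges. Switching $\mu'$ along the path then gives an optimal matching for $O\cup\{g\}$ that agrees with $\mu$ on more agents, a contradiction.
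\end{proof}

\section{Our Algorithms}\label{sec:alg}

\paragraph{Main algorithm}
We add fewer than $n$ dummy goods of value zero, so that the number of goods becomes $Rn$ for an integer $R$. Aligned groups rank these goods last. Deleting them at the end affects neither fairness notion. Algorithm~\ref{alg:main} then runs $R$ rounds.

In each round, group $p$ owns the \emph{slots} $\Sigma_p=\{(p,s): s=0,\dots,w_p-1\}$, and slot $(p,s)$ has \emph{time} $s/w_p$. We order the set $\Sigma$ of all $n$ slots by time, breaking ties by group index.

Let $P$ be the set of goods available at the start of the round. An \emph{outcome} $(x,\mu)$ consists of an injection $x\colon\Sigma\to P$ and a map $\mu$ that assigns the goods $x(\Sigma_p)$ bijectively to the members of $T_p$, for every $p$. The goods of $L=P\setminus x(\Sigma)$ are the \emph{leftovers}. While a procedure modifies $x$, the symbol $L$ refers to the current $x$.

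\begin{algorithm}[htb]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State $P\gets M$ (including the dummy goods), and $A_i\gets\emptyset$ for all $i\in N$
\For{$r=0,\dots,R-1$}
\State Compute an outcome $(x,\mu)$ for $P$ by Algorithm~\ref{alg:two} or Algorithm~\ref{alg:chain}
\State Add $\mu(i)$ to $A_i$ for all $i\in N$, and set $P\gets L$
\EndFor
\State \textbf{return} $(A_i)_{i\in N}$ with the dummy goods deleted
\end{algorithmic}
\end{algorithm}

\paragraph{The \textit{Draft} and \textit{Offer} operations}
\textit{Draft} goes through the slots in order. A slot $\sigma\in\Sigma_p$ receives a good $b(\sigma)$ that maximizes $\av_p$ among the goods of $P$ not yet drafted. If $p$ is aligned, we choose the best such good according to $\succ_p$. We then set $x=b$ and $O_p=H_p=b(\Sigma_p)$. The set $O_p$ records the goods that group $p$ has seen in this round, and $H_p$ is the set of goods that it holds.

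\textit{Offer}$(p,g)$ is applied to a good $g\notin O_p$. It adds $g$ to $O_p$, computes an optimal matching of $p$ into $H_p\cup\{g\}$, and replaces $H_p$ by the set of matched goods. It returns the one unmatched good, which may be $g$ itself. By Lemma~\ref{lem:subst} and induction, the following holds at all times:
\begin{equation}\label{eq:opt}
\text{every matching of $p$ that is optimal for $H_p$ is optimal for $O_p$.}
\end{equation}

Both procedures below finish by matching each group optimally to the goods in its slots. This defines $\mu$.

\paragraph{The \textit{TwoGroups} algorithm}
For $k=2$, Algorithm~\ref{alg:two} makes offers in an arbitrary order until both groups have seen every leftover.

\begin{algorithm}[htb]
\caption{\textit{TwoGroups}$(P)$}\label{alg:two}
\begin{algorithmic}[1]
\State Run \textit{Draft}
\While{there are $p\in\{1,2\}$ and $g\in L\setminus O_p$}
\State $h\gets$ \textit{Offer}$(p,g)$
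\State \textbf{if} $h\ne g$ \textbf{then} put $g$ in the slot of $h$
\EndWhile
\State \textbf{return} $(x,\mu)$
\end{algorithmic}
\end{algorithm}

\paragraph{The \textit{Chain} algorithm}
Now let groups $2,\dots,k$ be aligned, and call their slots \emph{ranked}. A ranked slot $\sigma\in\Sigma_q$ \emph{wants} a good $g$ if $g\succ_q x(\sigma)$.

Algorithm~\ref{alg:chain} offers a leftover $z$ to group $1$. The released good $h$ goes to the earliest slot that wants it, where it displaces a good $d$. If $d$ is new to group $1$, it is offered to that group at once. If it is accepted, it takes over the slot of $z$, and $z$ moves to the slot of the newly released good, unless that good is $z$ itself. The chain ends when no slot wants the good in hand.

\begin{algorithm}[htb]
\caption{\textit{Chain}$(P)$}\label{alg:chain}
\begin{algorithmic}[1]
\State Run \textit{Draft}
\While{there is $z\in L\setminus O_1$}
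\State $h\gets$ \textit{Offer}$(1,z)$
\State \textbf{if} $h\ne z$ \textbf{then} put $z$ in the slot of $h$
\While{some ranked slot wants $h$}\label{ln:inner}
\State Let $\sigma$ be the earliest such slot, and set $d\gets x(\sigma)$ and $x(\sigma)\gets h$
\State \textbf{if} $d\in O_1$ \textbf{then} $h\gets d$ \textbf{else} $h\gets$ \textit{Offer}$(1,d)$
\If{$h\ne d$}
\State Let $\tau$ be the slot of $z$
\State \textbf{if} $h\ne z$ \textbf{then} put $z$ in the slot of $h$
\State $x(\tau)\gets d$
\EndIf
\EndWhile
\EndWhile
\State \textbf{return} $(x,\mu)$
\end{algorithmic}
\end{algorithm}

\section{Analysis of Our Algorithms}\label{sec:ana}

\subsection{Correctness}

\begin{theorem}\label{thm:correct}
The output of Algorithm~\ref{alg:main} is i-EF1 and g-WEF1 if $k=2$ and it uses \textit{TwoGroups}, or if groups $2,\dots,k$ are aligned and it uses \textit{Chain}.
\end{theorem}

We first reduce the theorem to a property of a single round. For an outcome $(x,\mu)$ and a slot $\sigma\in\Sigma_p$, define the \emph{threshold}
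\[
\theta(\sigma)=\max\bigl\{\av_p(g):\ g\in L,\text{ or } g=x(\tau)\text{ for a slot }\tau\notin\Sigma_p\text{ later than }\sigma\bigr\},
\]
where $\max\emptyset=0$. The outcome is \emph{$\gamma$-safe for $p$} if
\begin{enumerate}
\item[(S1)] $v_i(\mu(i))\ge v_i(g)$ for all $i\in T_p$ and $g\in L$, and
\item[(S2)] $\sum_{i\in T_p}v_i(\mu(i))\ge\gamma\sum_{\sigma\in\Sigma_p}\theta(\sigma)$.
\end{enumerate}
The next lemma adapts the usual analyses of round robin~\cite{CKMPSW} and of weighted picking sequences~\cite{CISZ}. We write the latter as an integral, as in~\cite{WZZ}.

\begin{lemma}\label{lem:rounds}
If the outcome of every round is $\gamma$-safe for every group, then the allocation is i-EF1 and $\gamma$-g-WEF1. Condition (S1) alone implies i-EF1.
\end{lemma}

\begin{proof}
Let $\mu^r(i)$ be the good that agent $i$ receives in round $r$. The good $\mu^{r+1}(j)$ is a leftover of round $r$, so $v_i(\mu^r(i))\ge v_i(\mu^{r+1}(j))$ by (S1). Summing over $r\le R-2$ gives $v_i(A_i)\ge v_i(A_j\setminus\{\mu^0(j)\})$.

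Now fix groups $p\ne q$, and add $r$ to the times of all slots of round $r$. Over all rounds, the slots of $p$ then have times $s/w_p$ for $0\le s<Rw_p$. Let $\theta_s$ be their thresholds. Similarly, let $g_t$ be the good in the slot of $q$ with time $t/w_q$, for $0\le t<Rw_q$.

If $s/w_p<t/w_q$, then $g_t$ lies in a later slot of the same round or is a leftover of that round. In both cases $\av_p(g_t)\le\theta_s$. In particular, for $t\ge1$ and $y\in[(t-1)/w_q,\,t/w_q)$ we have $\av_p(g_t)\le\theta_{\lfloor w_py\rfloor}$. Hence, by (S2),
\[
\frac{\av_p(B_q\setminus\{g_0\})}{w_q}
\le\int_0^R\theta_{\lfloor w_py\rfloor}\,dy
=\frac1{w_p}\sum_s\theta_s
\le\frac{U_p}{\gamma\, w_p}. \qedhere
\]
\end{proof}

The following lemma states that the other groups may acquire any goods that group $p$ has seen.

\begin{lemma}\label{lem:seen}
Suppose that at the end of a round $x(\Sigma_p)=H_p$ and $L\subseteq O_p$. Suppose also that each slot $\tau\notin\Sigma_p$ holds a good that lies in $O_p$ or was still available when \textit{Draft} reached $\tau$. Then the outcome is $1$-safe for $p$.
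\end{lemma}

\begin{proof}
By~\eqref{eq:opt}, the matching of $p$ is optimal for $O_p$. Since $L\subseteq O_p\setminus H_p$, condition (S1) follows from Lemma~\ref{lem:avg}(i).

For each $\sigma\in\Sigma_p$ we choose a good $g_\sigma\in O_p$ with $\av_p(g_\sigma)\ge\theta(\sigma)$. If $\theta(\sigma)=0$, take $g_\sigma=b(\sigma)$. Otherwise, let $g$ attain the maximum in the definition of $\theta(\sigma)$, and note that $g\notin H_p$.
\begin{itemize}
\item If $g\in O_p$, take $g_\sigma=g$.
\item If $g\notin O_p$, then $g$ is not a leftover, so it lies in a slot $\tau\notin\Sigma_p$ later than $\sigma$. By assumption it was available when \textit{Draft} reached $\tau$, and therefore also when it reached $\sigma$. Thus $\av_p(b(\sigma))\ge\av_p(g)$, and we take $g_\sigma=b(\sigma)$.
\end{itemize}
A good of $H_p$ enters the list $(g_\sigma)_{\sigma\in\Sigma_p}$ only as some $b(\sigma)$, and these goods are distinct. Lemma~\ref{lem:avg}(ii) now gives (S2) with $\gamma=1$.
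\end{proof}

\begin{lemma}\label{lem:two}
The outcome of \textit{TwoGroups} is $1$-safe for both groups.
\end{lemma}

\begin{proof}
Let $\{p,q\}=\{1,2\}$. The procedure maintains $x(\Sigma_p)=H_p$, and it stops with $L\subseteq O_p$. Consider a slot $\tau\in\Sigma_q$. If it holds $b(\tau)$, it satisfies the hypothesis of Lemma~\ref{lem:seen}. Otherwise, its good reached $q$ through an offer, so it was not drafted by $q$. As there are only two groups, this good was either drafted by $p$, in which case it lies in $O_p$, or not drafted at all. Hence Lemma~\ref{lem:seen} applies.
\end{proof}

We turn to \textit{Chain}. Say that a good \emph{fits} a slot $\tau$ if no ranked slot earlier than $\tau$ wants it, and that it is \emph{unwanted} if no ranked slot wants it. The good in a ranked slot is only ever replaced by one that the slot wants. Hence both properties persist once they hold.

\begin{lemma}\label{lem:inv}
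Whenever the condition in line~\ref{ln:inner} of \textit{Chain} is tested, the following hold.
\begin{enumerate}
\item[(I1)] Every good in a slot fits that slot, and every leftover other than $h$ is unwanted.
\item[(I2)] $x(\Sigma_1)=H_1$, and every ranked slot $\sigma$ holds $b(\sigma)$ or a good of $O_1$.
\item[(I3)] The good $h$ is a leftover and lies in $O_1$, and $z$ is unwanted. Either $h=z$, or $z$ occupies a slot of group $1$ that $h$ fits.
\end{enumerate}
Whenever the condition of the outer loop is tested, (I1) and (I2) hold and every leftover is unwanted.
\end{lemma}

\begin{proof}
In \textit{Draft}, each ranked slot takes its best available good. So the last statement holds at the first test of the outer loop.

Suppose that it holds at the start of an outer iteration. Then $z$ is unwanted. If \textit{Offer}$(1,z)$ returns $z$, then (I1)--(I3) are immediate. Otherwise, $z$ takes the slot that $h$ occupied. Both $z$ and $h$ fit this slot, so (I1)--(I3) hold again.

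Next consider an iteration of the inner loop. Since $h$ is wanted, $h\ne z$. So $z$ occupies a slot $\tau\in\Sigma_1$ that $h$ fits, and the earliest slot $\sigma$ that wants $h$ is later than $\tau$. By the choice of $\sigma$, the good $h$ fits $\sigma$. It also lies in $O_1$, so placing it in $\sigma$ is consistent with (I1) and (I2). The displaced good $d$ fits $\sigma$ by (I1), and hence it fits the earlier slot $\tau$. After the next line, $d$ and the new value $h'$ of $h$ both lie in $O_1$. There are three cases.
\begin{itemize}
\item $h'=d$. The set $H_1$ is unchanged, $d$ becomes a leftover, and $z$ stays in $\tau$, which $d$ fits.
\item $h'=z$. The good $d$ replaces $z$ in $H_1$ and in the slot $\tau$, which it fits. The good $z$ becomes a leftover.
\item $h'\notin\{d,z\}$. Then $h'$ occupied a slot $\tau'\in\Sigma_1$, which it fits by (I1). The good $d$ moves to $\tau$, the unwanted good $z$ moves to $\tau'$, and $h'$ becomes a leftover.
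\end{itemize}
In each case (I1)--(I3) hold at the next test. When the inner loop ends, $h$ is unwanted too. This proves the last statement for the next test of the outer loop.
\end{proof}

\begin{lemma}\label{lem:chain}
The outcome of \textit{Chain} is $1$-safe for every group.
\end{lemma}

\begin{proof}
The procedure stops with $L\subseteq O_1$. By (I2), Lemma~\ref{lem:seen} applies to group $1$.

Let $q\ge2$ and $\sigma\in\Sigma_q$. By Lemma~\ref{lem:inv}, we have $x(\sigma)\succ_q g$ whenever $g$ is a leftover or lies in a later slot. All members of $q$ agree with $\succ_q$, so (S1) holds and $\theta(\sigma)\le\av_q(x(\sigma))$. Condition (S2) follows from Lemma~\ref{lem:avg}(ii), applied with $O=x(\Sigma_q)$ to the list of all goods in this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
By Lemma~\ref{lem:two} or Lemma~\ref{lem:chain}, every round is $1$-safe for every group. Lemma~\ref{lem:rounds} completes the proof.
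\end{proof}

\subsection{Termination}

\begin{theorem}\label{thm:time}
With either procedure, Algorithm~\ref{alg:main} runs in time polynomial in the size of the input.
\end{theorem}

\begin{proof}
There are $\lceil m/n\rceil$ rounds, and $|P|<m+n$ in each. An offer adds a new good to some set $O_p$, so a round makes at most $2|P|$ offers. Each offer solves one assignment problem with at most $n$ agents and $n+1$ goods. Every iteration of \textit{TwoGroups} and every outer iteration of \textit{Chain} makes an offer. Every inner iteration of \textit{Chain} replaces the good in a ranked slot by a strictly higher-ranked one, so a round has at most $n|P|$ inner iterations in total. Each remaining step takes polynomial time.
\end{proof}

Theorems~\ref{thm:two} and~\ref{thm:aligned} follow from Theorems~\ref{thm:correct} and~\ref{thm:time}.

\section{Conclusion}\label{sec:con}

For two groups with additive valuations, EF1 between individuals and weighted EF1 between groups can be achieved together, exactly and in polynomial time. The same is true for any number of groups when at most one of them is not aligned.

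The main remaining question is whether this holds for all instances. The first open case has three groups, two of which are not aligned. There, a good released by one group may be useful to both of the others. The group that does not get to see it then loses the protection of Lemma~\ref{lem:seen}. By Lemma~\ref{lem:rounds}, a positive answer would follow if a $1$-safe outcome always existed for a single round. We do not know whether it does.

\appendix
\section{Proof of Theorem~\ref{thm:general}}\label{ap:general}

Both parts use Algorithm~\ref{alg:main} with a different procedure for a round.

\begin{proof}[Proof of part (a)]
We use the rule of~\cite{STZ}. The slots are processed in order. At a slot of group $p$, choose a member $i$ not yet served in this round and an available good $g$ so as to maximize $v_i(g)$, and give $g$ to $i$. Condition (S1) clearly holds.

Fix $p$, write $w=w_p$, and let $u_s$ be the value obtained in the $s$-th pick of $p$ in the round, for $s=1,\dots,w$. Consider a good that is still available after the $s$-th pick. For $j\le s$, it is worth at most $u_j$ to the member who made the $j$-th pick. It is worth at most $u_s$ to each of the other $w-s$ members. Hence
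\[
\sum_{\sigma\in\Sigma_p}\theta(\sigma)
\le\frac1w\sum_{s=1}^w\Bigl(\sum_{j\le s}u_j+(w-s)u_s\Bigr)
=\sum_{j=1}^w\frac{2(w-j)+1}{w}\,u_j
\le 2\sum_{j=1}^w u_j .
\]
So the outcome is $\frac12$-safe for every group, and Lemma~\ref{lem:rounds} applies.
\end{proof}

\begin{proof}[Proof of part (b)]
A round now starts with $O_p=H_p=\emptyset$ for all $p$. Call a good of $P$ \emph{free} if no group holds it. While some free good has not been seen by every group, let $g$ be the first such good. Offer it to a random group among those that have not seen it, chosen with probability proportional to its size. A group $p$ that holds fewer than $w_p$ goods adds $g$ to $O_p$ and $H_p$. Otherwise we call \textit{Offer}$(p,g)$, and the returned good becomes free.

The round ends after at most $k|P|$ offers. At that point every group $p$ holds $w_p$ goods. Indeed, a group with fewer has kept everything it has seen, so no good would be free, contradicting $|P|\ge n$. We match each group optimally to its goods. By~\eqref{eq:opt} and Lemma~\ref{lem:avg}(i), condition (S1) holds, so the allocation is i-EF1.

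\emph{A tail bound.} Fix groups $p\ne q$, a round, and a number $t>0$. Call a good \emph{high} if $\av_p(g)\ge t$. Among the offers of this round that concern a high good seen so far by neither $p$ nor $q$, let $X$ count those made to $p$ and $Y$ those made to $q$. Put $w=\min\{w_p,w_q\}$, $\lambda=\varepsilon w$, and
\[
Z=\exp\Bigl(\lambda\Bigl((1-\varepsilon)\frac{Y}{w_q}-\frac{X}{w_p}\Bigr)\Bigr).
\]
The numbers $\alpha=\lambda(1-\varepsilon)/w_q$ and $\beta=\lambda/w_p$ are at most $\varepsilon$. The function $(e^y-1)/y$ is increasing, the function $(1-e^{-y})/y$ is decreasing, and $1-\varepsilon\le e^{-\varepsilon}$. Therefore
\[
w_q(e^{\alpha}-1)\le\lambda(1-\varepsilon)\frac{e^\varepsilon-1}{\varepsilon}
\le\lambda\,\frac{1-e^{-\varepsilon}}{\varepsilon}\le w_p(1-e^{-\beta}).
\]
At each step, the conditional probabilities that $X$ and $Y$ increase are either both zero or in the ratio $w_p:w_q$. So $Z$ is a supermartingale with initial value $1$. By Markov's inequality, at the end of the round
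\begin{equation}\label{eq:tail}
(1-\varepsilon)\frac{Y}{w_q}-\frac{X}{w_p}\le\frac{\Lambda}{w}
\end{equation}
fails with probability at most $e^{-\varepsilon\Lambda}=1/(2k^2m^2)$. There are at most $k^2$ pairs of groups and $m$ rounds. For each $p$, there are at most $m$ nonempty sets of high goods as $t$ varies. Hence, with probability at least $1/2$, inequality~\eqref{eq:tail} holds for all choices. Assume that it does.

\emph{Counting high goods.} Fix $p\neq q$ and $t>0$. At the end of round $r$, let $\rho_r$ be the maximum of $\av_p$ on $O_p\setminus H_p$, or $0$ if this set is empty. Let $\xi_r(t)$ be the number of goods $g\in H_p$ with $\max\{\av_p(g),\rho_r\}\ge t$, and let $\eta_r(t)$ be the number of high goods in $H_q$.

If $\rho_r\ge t$, then $\xi_r(t)=w_p$, and so $\eta_r(t)/w_q\le\xi_r(t)/w_p$. If $\rho_r<t$, then $p$ holds every high good that it has seen. In this case $\xi_r(t)\ge X$ and $\eta_r(t)\le Y$. Moreover, no high good is left over, so $q$ receives no high good in any later round. We therefore need~\eqref{eq:tail} only for the first round with $\rho_r<t$, and obtain
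\[
\frac{1-\varepsilon}{w_q}\sum_r\eta_r(t)\le\frac1{w_p}\sum_r\xi_r(t)+\frac\Lambda w .
\]
Let $S$ consist of the $c=\lceil2\Lambda w_q/w\rceil$ goods of $B_q$ with the largest values of $\av_p$, or of all of $B_q$ if it has fewer goods. The number of high goods in $B_q\setminus S$ is $\max\{0,\sum_r\eta_r(t)-c\}$. Since $(1-\varepsilon)c/w_q\ge\Lambda/w$, we have, for all $t>0$,
\[
\frac{1-\varepsilon}{w_q}\,\bigl|\{g\in B_q\setminus S:\av_p(g)\ge t\}\bigr|\le\frac1{w_p}\sum_r\xi_r(t).
\]
Integrate over $t$. The left side becomes $(1-\varepsilon)\av_p(B_q\setminus S)/w_q$. On the right side,
\[
\int_0^\infty\xi_r(t)\,dt=\sum_{g\in H_p}\max\{\av_p(g),\rho_r\},
\]
which by Lemma~\ref{lem:avg}(ii) is at most the utility that group $p$ receives in round $r$. So the right side is at most $U_p/w_p$, as required.
\end{proof}

\end{document}
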